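# Two-bridge knots seen from above: a short proof that their segment number is three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that every non-trivial two-bridge knot has segment number three, with an explicit crossing count. We give a one-page proof: realise Conway's normal form as a motion of three points in the plane, and look at their tracks. The same idea extends Ozawa's computer-assisted bound for the torus knots $T(2,2g+1)$ from $g\le15$ to all $g$. It also gives a computer-free proof of his theorem that infinitely many knots of each bridge number $n\ge2$ have segment number three.

## 1. Introduction

An *$n$-segment presentation* of a knot $K$ is a diagram of $K$ on $S^2$, cut at $n$ points other than crossings into $n$ arcs, such that

- no arc crosses itself, and
- of any two arcs, one passes over the other at all their common crossings.

The least such $n$ is the *segment number* $s(K)$. Ozawa introduced it in [O1] and observed that $s(K)\ge3$ for non-trivial $K$. The main theorem of his recent paper [O2] is the following, where $[a_1,a_2,\dots]=a_1+1/(a_2+\cdots)$.

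**Theorem 1** ([O2, Theorem 1.4]). *Every non-trivial two-bridge knot $K$ has $s(K)=3$. More precisely, if $K$ has Schubert fraction $p/q=[2\varepsilon_1n_1,\dots,2\varepsilon_{2g}n_{2g}]$ with $n_i\ge1$ and $\varepsilon_i=\pm1$, then $K$ has a 3-segment presentation whose number of crossings is*
$$\sum_i n_i+2\sum_{1\le r\le s\le g}n_{2r-1}n_{2s}.\tag{1}$$

The only earlier proof I know is that of [O2, §3]. It has four stages.

1. Draw a planar double spiral, inserting hairpins where the signs change.
2. Lift it to space with a suitable height function.
3. Straighten its passes one at a time, checking for each kind of pass that the isotopy avoids the rest of the knot.
4. Project to a second plane and compute a braid word from local models.

**What is new.** We start from the braid and choose a motion of three points that realises it. The knot type is then correct by construction, and the view along the time axis is already a 3-segment presentation. Each track is simple because a radius is monotone. Each crossing is decided by which point arrives later. No hairpins, separate height function, straightening isotopies or local models are needed.

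The resulting diagram is in essence Ozawa's double spiral, and the idea of comparing two projections is also his. Viewing braids as motions of points is classical [FN].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are further applications of the method and are not needed for it. Section 3 proves the following corollary, whose last assertion was known for $g\le15$ by computer [O2, Proposition 3.2].

**Corollary 2.** *If $\varepsilon_1\ne\varepsilon_{2g}$, the count (1) can be lowered by one. In particular, $T(2,2g+1)$ has a 3-segment presentation with $g^2+3g-1$ crossings for every $g\ge1$.*

Section 4 reproves the second theorem of [O2]. The original proof uses explicit braids with 16 and 18 crossings and matrix computations of their colourings and determinants. We replace these by a short argument in the braid group.

**Theorem 3** ([O2, Theorem 1.5]). *For every $n\ge2$ there are infinitely many knots with segment number 3 and bridge number $n$.*

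We do not settle Ozawa's conjecture that every non-trivial knot has segment number three.

## 2. Proof of Theorem 1

A motion of points in $\mathbb C$ is a braid in $\mathbb C\times\mathbb R$, with time as height. Braid words are read upwards, and $\sigma_i$ is a counterclockwise half twist. Curves are piecewise smooth.

For a 3-braid $\beta$, form $\widehat\beta$ by joining the bottom ends 1 and 2, joining the top ends 2 and 3, and joining the bottom end 3 to the top end 1 by an arc round the outside. We use Conway's normal form ([C]; see [BZ, Chapter 12] or [K, §2.1]):

> Up to mirror image, the two-bridge knot with fraction $[a_1,\dots,a_{2g}]$ is $\widehat\beta$, where $\beta=\sigma_2^{a_1}\sigma_1^{-a_2}\cdots\sigma_2^{a_{2g-1}}\sigma_1^{-a_{2g}}$.

Mirror images do not matter, since changing all crossings of a 3-segment presentation gives another one.

**Proposition 4.** *Let $\beta=w_1\cdots w_N$, where each $w_j$ is either $\sigma_1^{\pm2}$ (call $j$ left) or $\sigma_2^{\pm2}$ (call $j$ right). Let $I$ be the number of pairs $j<k$ with $j$ right and $k$ left. Then $\widehat\beta$ has a 3-segment presentation with exactly $N+2I$ crossings.*

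*Proof.* **The motion.** Put $T=N+1$. Let $f\colon[0,2\pi]\to[0,\frac23]$ increase linearly from $0$ to $\frac13$ on the first quarter of the interval, equal $\frac13$ on the middle half, and increase linearly to $\frac23$ on the last quarter.

Three points start at $L=M=0$ and $R=2T$. They move along the real axis, except during the laps below. For $j=1,\dots,N$ in turn, $M$ advances to $j$ and waits there while one of the other points makes a lap.

- If $j$ is left, $L$ moves to $-j$ and goes once round $0$:
$$L=-\bigl(j+f(\theta)\bigr)e^{\pm \mathrm i\theta},\qquad 0\le\theta\le2\pi .$$
- If $j$ is right, $R$ moves to $2T-j+\frac23$ and goes once round $T$:
$$R=T+\bigl(T-j+\tfrac23-f(\theta)\bigr)e^{\pm \mathrm i\theta},\qquad 0\le\theta\le2\pi .$$

The sign is that of the exponent of $w_j$. At the end, $L$ moves to $-T$, and $M$ and $R$ meet at $T$. In $\mathbb C\times\mathbb R$, join the end of the strand $L$ to the start of the strand $R$ by an arc lying over a semicircle with diameter $[-T,2T]$. The whole motion takes place in the disc with this diameter, and reaches its boundary only at $-T$ and $2T$.

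**The knot is $\widehat\beta$.** Between laps the points lie on the real axis in the order $L,M,R$. A lap of $L$ crosses the axis once, at $j+\frac13$, between $M$ and $R$. A lap of $R$ crosses it once, at $j-\frac13$, between $L$ and $M$. So the $j$th lap encircles $M$ but not the third point, and it is the full twist $w_j$. The common start of $L,M$, the common end of $M,R$, and the added arc are the three joins defining $\widehat\beta$.

**The view from above.** Project to $\mathbb C$. We see the three tracks, and at each crossing *the point that arrives later passes over*. Count the outer semicircle, which crosses nothing, as part of the track of $L$. Cut the diagram at $0$, $T$ and $2T$.

Each track is simple. That of $M$ is $[0,T]$. Along the motion of $L$, the radius $|L|$ increases strictly, except on semicircles where it is constant. Likewise $|R-T|$ decreases.

Since $\operatorname{Re}L<T$ and $\operatorname{Re}R>0$ during the motion, different tracks can cross only in the strip $0\le\operatorname{Re}z\le T$. Apart from the cut points, the tracks of $L$ and $R$ meet this strip in the semicircles
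$$|z|=k+\tfrac13\quad(k\text{ left}),\qquad\qquad |z-T|=T-j+\tfrac13\quad(j\text{ right}).$$
Both radii are less than $T$. So two such semicircles meet exactly when the sum $T+k-j+\frac23$ of their radii exceeds $T$, that is, when $j<k$. They then cross transversally at two non-real points. The complete list of crossings is therefore:

| Tracks | Crossings | Later arrival |
|---|---|---|
| $L,M$ | one at $k+\frac13$ for each left $k$ | $M$, which is still at $k$ during the lap |
| $M,R$ | one at $j-\frac13$ for each right $j$ | $R$, since $M$ is already at $j$ during the lap |
| $R,L$ | two for each right $j$ and left $k$ with $j<k$ | $L$, since $j<k$ |

No point waits at a crossing, so the vertical pieces of the knot can be tilted without changing the diagram. Thus $M$ is always over $L$, $R$ is always over $M$, and $L$ is always over $R$. There are $N+2I$ crossings. ∎

*Proof of Theorem 1.* For $a_i=2\varepsilon_in_i$, Conway's braid consists of $n_1$ right letters, then $n_2$ left letters, and so on. Hence $N=\sum n_i$ and $I=\sum_{r\le s}n_{2r-1}n_{2s}$, and Proposition 4 gives (1).

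It is classical that every non-trivial two-bridge knot has such an expansion; we recall why. The number $p$ is odd and only $q \bmod p$ matters, so take $q$ even with $0<|q|<p$. Repeatedly replace $(p,q)$ by $(q,p-aq)$, where $a$ is the even integer nearest to $p/q$. The two entries always have opposite parity, so $p/q$ is not an odd integer. Thus $|p-aq|<|q|$, and $a\neq0$ because $|p|>|q|$. The parities swap at each step and the process ends at $(\pm1,0)$, so the number of steps is even. Hence $s(K)\le3$.

Finally, a presentation with at most two segments is a descending diagram when the upper segment is traversed first. It therefore represents the trivial knot, and so $s(K)=3$. ∎

**Example.** For $5/2=[2,2]$ we have $\beta=\sigma_2^2\sigma_1^{-2}$ and $T=3$. The crossings are $x=\frac23$, $y=\frac73$, and the upper and lower points $u,d$ where $|z|=|z-3|=\frac73$. With bars marking underpasses, the knot reads $\bar x\,y\mid\bar d\,x\,\bar u\mid d\,\bar y\,u$. This is the alternating diagram of the figure-eight knot.

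## 3. Proof of Corollary 2

If $\varepsilon_1\ne\varepsilon_{2g}$, the first lap (made by $R$) and the last lap (made by $L$) have the same direction, say counterclockwise. Their semicircles are the largest in their respective families. Let $u$ be the upper point where they cross.

The point $R$ enters its first semicircle at the top, with $|R|$ decreasing, so $u$ is the first crossing on its track. The point $L$ leaves its last semicircle at the top, with $|L-T|$ increasing, so $u$ is the last crossing on its track. Hence the loop from $u$ to $u$ through the outer semicircle has no other crossing. Delete it by a Reidemeister I move on $S^2$, and cut at $u$ instead of $2T$. This only shortens two of the segments, so we still have a 3-segment presentation.

The knot $T(2,2g+1)$ has fraction $(2g+1)/2g=[2,-2,\dots,2,-2]$, with $2g$ entries. For it we get $2g+g(g+1)-1$ crossings. ∎

## 4. Proof of Theorem 3

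For $\beta\in B_{2n-1}$, form $\widehat\beta$ by capping the bottom ends $(1,2),\dots,(2n-3,2n-2)$, capping the top ends $(2,3),\dots,(2n-2,2n-1)$, and joining the two remaining ends round the outside. This link has bridge number at most $n$.

We replace the point $L$ by a vertical column of $m=2n-3$ points. Consider the configurations with $M,R$ real, $R>M+1$, and
$$L_k=M+1+(k-\tfrac12-h)\,\mathrm i\qquad(1\le k\le m),$$
where the real number $h$ is called the *level*. These configurations form a convex set, so the braid groups based at them are canonically identified. At level $0$, number the points along the broken line $L_m\cdots L_1MR$. This identifies the group with $B_{2n-1}$.

For $h=0,\dots,m$, let $\tau_h$ be the half twist along the broken line from $M$ through $L_1+(h-\frac12)\mathrm i$ to $R$. At level $h$ this line is the real segment $[M,R]$. Put
$$H=\langle\tau_0^2,\dots,\tau_m^2\rangle\subset B_{2n-1}.$$

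**Lemma 5.** *If $\beta\in H$, then $\widehat\beta$ is a knot with a 3-segment presentation.*

*Proof.* Write $\beta=\tau_{h_1}^{\pm2}\cdots\tau_{h_N}^{\pm2}$. Appending $\tau_0^2\tau_0^{-2}$, we may assume $h_N=0$. Put $T=3N+2$, and start at level $0$ with $M=0$ and $R=T+\frac12$. Step $j$ has two parts.

1. The point $M$ and the column move three units to the right, so that $M=3j$. During the first unit, the level changes linearly to $h_j$.
2. The point $R$ makes a lap round the segment $[3j,T]$. Where $\operatorname{Re}R\le T$, it keeps the distance $1/(j+2)$ from this segment. Where $\operatorname{Re}R>T$, the distance $|R-T|$ decreases strictly.

The lap encircles $M$ and no $L_k$, so with the appropriate direction it is $\tau_{h_j}^{\pm2}$. Draw the caps as straight segments. Draw the outside arc from the end of $L_m$ horizontally to $\operatorname{Re}z=T+\frac12$, and then down to $T+\frac12$. Seen from above, these joins cross nothing.

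Cut the diagram at $0$, $T$ and $T+\frac12$. One arc is $[0,T]$. The second is the spiral of $R$, which is simple because its laps are nested. The tracks of the $L_k$ are disjoint vertical translates of one graph, and the joins link them into a simple zigzag from $0$ to $T+\frac12$. This is the third arc. The arcs cross in transverse double points, as follows.

- Each $L_k$ crosses the real axis ahead of $M$, so $M$ passes over it.
- The point $R$ crosses $[0,T]$ behind $M$, so $R$ passes over $M$.
- The $j$th lap lies in the region $\operatorname{Re}z>3j-1$, $|\operatorname{Im}z|<\frac12$. No $L_k$ has entered this region by then, since from $\operatorname{Re}z=3j-1$ onwards it has moved horizontally with imaginary part in $\frac12+\mathbb Z$. So $L_k$ passes over $R$. ∎

**Lemma 6.** *For odd $\ell$, the group $H$ maps onto the quotient $G$ of $B_{2n-1}$ by the relations $\sigma_i^\ell=1$.*

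*Proof.* We work in $G$, where every half twist has trivial $\ell$th power. As $\ell$ is odd, the image $\Gamma$ of $H$ contains every $\tau_h$.

Fix $1\le h\le m$, and let $y=y_h$ be the half twist along the segment $ML_h$. The lines defining $\tau_{h-1}$ and $\tau_h$ enclose just the point $L_h$, so moving $M$ once round $L_h$ carries one line to the other. Thus $\{\tau_{h-1},\tau_h\}=\{x,\,y^2xy^{-2}\}$ for a suitable choice of $x$. The arcs of $x$ and $y$ share only an endpoint, so $xyx=yxy$.

The element $Z=(xy)^3=xy^2xy^2$ commutes with $x$ and $y$, and $\Gamma$ contains
$$x\cdot y^2xy^{-2}=Zy^{-4}.$$
Choose $r$ with $-4r\equiv1\pmod\ell$. Then $\Gamma$ contains $c=(Zy^{-4})^r=Z^ry$, and hence also
$$(xc)\,x\,(xc)^{-1}=(xy)\,x\,(xy)^{-1}=y .$$
The half twist along $L_hL_{h+1}$ is a conjugate of $y_{h+1}$ by $y_h^{\pm1}$, so it lies in $\Gamma$ too. These half twists, together with $y_1$ and $\tau_0$, are the standard generators. ∎

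We use four standard facts about Fox $\ell$-colourings, for an odd prime $\ell$ (see [P]).

- Inserting $\sigma_i^{\pm\ell}$ into a diagram does not change the number of colourings.
- The $n$-component unlink has $\ell^n$ colourings.
- A knot of bridge number $b$ has at most $\ell^b$ colourings.
- A knot has more than $\ell$ colourings only if $\ell$ divides its determinant, which is non-zero.

*Proof of Theorem 3.* Let $\beta_0=\sigma_{2n-2}\cdots\sigma_2\sigma_1$. Its last strand passes on one side of all the others, which shift by one place. So $\widehat{\beta_0}$ is the $n$-component unlink.

For each odd prime $\ell$, Lemma 6 gives $\beta\in H$ equal to $\beta_0$ in $G$. By Lemma 5, $K_\ell=\widehat\beta$ is a knot with $s(K_\ell)\le3$. It has $\ell^n$ colourings, so its bridge number is exactly $n$. In particular it is non-trivial, and $s(K_\ell)=3$. Since $\ell$ divides $\det K_\ell$, each knot occurs as $K_\ell$ for only finitely many $\ell$. So infinitely many different knots occur. ∎
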